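# Restricted homomorphism dualities beyond bounded expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nešetřil and Ossona de Mendez proved that every class of bounded expansion has all restricted homomorphism dualities. We extend this to dense graphs: it holds for every class of bounded merge-width or flip-width that excludes a half-graph and a co-matching. Neither exclusion can be dropped. We also prove a converse. Among classes of bounded clique number with these two exclusions, bounded merge-width is equivalent to having all restricted dualities after adding any fixed number of vertices. Finally, we replace the tower-type bound on the order of duals in the original theorem by a doubly exponential one, and show that two exponentials are necessary.

## 1. Introduction

Graphs are finite and simple, and F → G means that there is a homomorphism from F to G. A graph G is *𝓕-free* if F ↛ G for all F ∈ 𝓕. A *dual* of 𝓕 for a class 𝒞 is an 𝓕-free graph to which every 𝓕-free member of 𝒞 maps. The class has *all restricted dualities* if every finite nonempty set 𝓕 of connected graphs has a dual.

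### Previous results

Nešetřil and Ossona de Mendez [1] proved that classes of bounded expansion have all restricted dualities. This was extended to coloured and relational structures of bounded expansion [2, 4]. To my knowledge, bounded expansion has remained the most general structural sufficient condition.

The paper [2] also reformulates the property in terms of approximations of bounded order, and proves a converse for classes closed under subdivision. The existence proofs in [1, 2] rely on the finiteness of the set of cores of bounded tree-depth, which gives tower-type bounds on the order of duals.

### Definitions

A class is *weakly sparse* if it excludes some K_{n,n} as a subgraph.

A class is *semi-ladder-free* if, for some n, no member has distinct vertices a₁,…,aₙ,b₁,…,bₙ forming either of the following patterns:

- a *half-graph*, where aᵢ ∼ bⱼ if and only if i ≤ j;
- a *co-matching*, where aᵢ ∼ bⱼ if and only if i ≠ j.

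Adjacencies among the aᵢ, and among the bⱼ, are unrestricted. Weakly sparse classes are semi-ladder-free.

A *transduction* of 𝒞 is a class obtained by marking a fixed number of vertex subsets, redefining adjacency by a fixed first-order formula, and taking induced subgraphs. Transductions of bounded expansion classes are said to have *structurally bounded expansion*. The *dense analogue of bounded expansion* [7] is the following condition.

**(T)** Every weakly sparse transduction of 𝒞 has bounded expansion.

Condition (T) holds for all classes of bounded expansion, structurally bounded expansion, or bounded clique-width, twin-width, merge-width or flip-width [8, 9].

A *biclique cover* of G is a family of complete bipartite subgraphs, with nonempty sides, that covers E(G). Its *load* is the maximum number of bicliques containing one vertex. Its *incidence graph* joins each biclique to its vertices.

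Let 𝒞^{+m} be the class of graphs that become members of 𝒞 after deleting at most m vertices.

### New results

**Theorem 1.** Every semi-ladder-free class satisfying (T) has all restricted dualities. In particular, this holds for semi-ladder-free classes of bounded twin-width, merge-width or flip-width.

This strictly contains the theorem of [1], even up to homomorphic equivalence. It fails if only half-graphs, or only co-matchings, are excluded. Examples are given in Section 7.

The next theorem addresses the question in [1] of where the boundary for restricted dualities lies. An *s-marked graph* has s distinguished vertex subsets, which homomorphisms must preserve. An *s-gadget* is an s-marked graph Γ on at most s vertices, with two distinct terminals x, y. A relation R ⊆ V(G)² is *s-definable* if, for some s-marking of G and some s-gadget Γ,

R = {(h(x), h(y)) : h is a homomorphism Γ → G}.

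**Theorem 2.** For any class 𝒞 of bounded clique number, the following are equivalent.

- **(a)** For every m, the class 𝒞^{+m} has all restricted dualities.
- **(b)** For every s, the irreflexive s-definable relations on members of 𝒞 have bounded chromatic number.

If 𝒞 is also semi-ladder-free, these are equivalent to each of the following.

- **(c)** The members of 𝒞 have biclique covers whose incidence graphs form a class of bounded expansion.
- **(d)** 𝒞 has structurally bounded expansion.
- **(e)** 𝒞 has bounded merge-width.
- **(f)** 𝒞 satisfies (T).

In particular, a weakly sparse class satisfies (a) if and only if it has bounded expansion.

The equivalence (d) ⇔ (e) is due to Dreier, Gajarský and Pilipczuk [10]. For such classes, Mählmann and Siebertz [11] obtained existential positive sparse encodings, which are closely related to (c). What is new here is everything involving (a) or (b), together with the implication (f) ⇒ (c).

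Let χ_t(𝒞) be the least q such that every member of 𝒞 has a q-colouring in which any i ≤ t colours induce tree-depth at most i.

**Theorem 3.** Let 𝒞 be a d-degenerate class of bounded expansion, let t ≥ 2, and put q = max(t, χ_t(𝒞)). Every nonempty family of connected graphs on at most t vertices has a dual for 𝒞 of order at most

$$2^{\,q^{(d+4)t}}.$$

For proper minor-closed classes this is $2^{2^{O(t\log t)}}$. There is a class of bounded treewidth for which order $2^{2^{t/2-O(1)}}$ is necessary.

### Quoted results

We use the following facts.

- **(Q1)** A class has bounded expansion if and only if, for every r, the graphs having a (≤ r)-subdivision as a subgraph of a member have bounded average degree. In that case every χ_t is finite [3, 5].
- **(Q2)** For every N, every graph of sufficiently large average degree contains, as a subgraph, the 1-subdivision of a graph of chromatic number greater than N ([5]; see also [2]).
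- **(Q3)** Structurally bounded expansion implies bounded merge-width, which implies bounded flip-width, which implies (T) [8, 9].
- **(Q4)** For proper minor-closed classes, χ_t is bounded by a polynomial in t [12].

Section 2 proves (c) ⇒ (a), and Section 3 proves (a) ⇔ (b). Sections 4–6 show that each of (b) and (f) implies (c).

## 2. Small duals

A *structure* is a set with a fixed finite list of irreflexive binary relations, whose pairs we call *arcs*. Connectivity and tree-depth refer to the underlying graph.

**Proposition 4.** Let 𝒜 be a class of structures whose underlying graphs have bounded expansion. Let t ≥ 2 and q = max(t, χ_t(𝒜)). Let p ≥ 1 bound the number of isomorphism types of pairs (B, δ), where B is a nonempty induced substructure of a member, |V(B)| ≤ t, and δ: V(B) → [t].

Then every nonempty family 𝓕 of connected structures on at most t vertices has a dual for 𝒜 of order at most $2^{3pq^t}$.

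**Proof.** Let A be the possibly infinite disjoint union of the 𝓕-free members of 𝒜. It is 𝓕-free, because the members of 𝓕 are connected.

Choose γ: V(A) → [q] such that, for each t-set P of colours, the substructure A_P induced by γ⁻¹(P) has tree-depth at most t. Fix a rooted forest on V(A_P), with depths in [t], in which the ends of every arc are comparable.

The *type* τ(v) of v ∈ A_P is the set of isomorphism types of the pairs (A_P[X], depth). Here X ranges over the nonempty sets of at most t vertices, each comparable with v. If v¹,…,vⁱ = v is the path from the root to v, put

λ_P(v) = (τ(v¹),…,τ(vⁱ)).

Label each v ∈ A by γ(v) together with all λ_P(v) for P ∋ γ(v). Let D be the image of A under this labelling. Adjacent vertices receive different labels, and

$$|V(D)|\le q\,(2^{2pt})^{q^{t-1}}\le 2^{3pq^t}.$$

It remains to show that D is 𝓕-free. Suppose φ: F → D with F ∈ 𝓕. Choose P containing all colours used by φ. Let ℓ(x) be the λ_P-component of φ(x), and let δ(x) be its length.

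Each arc (x,y) of F is witnessed by an arc of A_P, in the same relation, whose ends have λ_P-values ℓ(x) and ℓ(y). Thus one of ℓ(x), ℓ(y) is a proper prefix of the other.

Say that v *realises* a set E of arcs of F if there is a map h from their ends to vertices comparable with v that preserves these arcs and satisfies depth(h(x)) = δ(x). Whether v realises E depends only on τ(v).

Let K be a component of F[{x : δ(x) ≥ i}]. By the prefix property, all ℓ(x) with x ∈ K have the same i-th entry τ_K. Let E_K be the set of arcs of F with an end in K.

*Claim. Every vertex v of depth i and type τ_K realises E_K.*

We use downward induction on i. Let K₁,…,Kₙ be the components of the part of K where δ > i. Split E_K into pieces: the sets E_{Kⱼ}, and the remaining single arcs. Each remaining arc joins a vertex of K with δ = i to a vertex with δ < i.

A remaining arc is realised by the deeper end of its witness, which has type τ_K. For E_{Kⱼ}, choose x ∈ Kⱼ and a vertex u with λ_P(u) = ℓ(x). By induction, u^{i+1} realises E_{Kⱼ}. So does its parent uⁱ, which has type τ_K.

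Hence v realises every piece. A vertex x shared by two pieces has δ(x) ≤ i, so both realisations send it to v^{δ(x)}. The realisations therefore combine, proving the claim.

Taking i = 1 gives F → A, a contradiction. ∎

**Proof of the upper bounds in Theorem 3.** For d-degenerate graphs, a degeneracy ordering shows that we may take p = t·t^{dt}·t^t ≤ t^{(d+2)t}. Then 3pq^t ≤ q^{(d+4)t}. For minor-closed classes, apply (Q4). ∎

**Proof of (c) ⇒ (a).** Condition (c) passes to 𝒞^{+m}. Indeed, covering the new edges by at most m stars adds at most 2m vertices to the incidence graph. So it suffices to find duals for 𝒞.

Regard the incidence graph of the cover of G as a structure I(G). It has an arc v → Z of the first or second kind according to the side of Z that contains v.

Given 𝓕, form 𝓕* as follows. In each F ∈ 𝓕, replace every edge uv by a new vertex z and arcs u → z, v → z of different kinds, in all possible ways. Then G is 𝓕-free if and only if I(G) is 𝓕*-free.

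Let D* be a dual of 𝓕* given by Proposition 4. Define D on V(D*) by joining u and v when they send arcs of different kinds to a common vertex. Every 𝓕-free G ∈ 𝒞 maps to D. A homomorphism from a member of 𝓕 to D would give one from a member of 𝓕* to D*. Thus D is 𝓕-free, and in particular has no loops. ∎

## 3. The chromatic criterion

We first encode marks by added vertices.

**Lemma 5.** For all s and w there is an operation G ↦ G⁺ from s-marked graphs to connected unmarked graphs with the following properties.

1. It adds a fixed graph Q, and joins each vertex of G to a fixed subset of Q and to one further fixed vertex of Q for each mark it carries.
2. If ω(G) ≤ w and F⁺ → G⁺, then F → G as marked graphs.

**Proof.** Put n = max(s, w+1). Let Q be the complete join of the cycles C₇, C₉,…,C_{2n+5}, with the vertices of each cycle numbered consecutively from 0. Join each vertex of G to vertices 0 and 3 of every cycle. If it carries mark i, also join it to vertex 5 of the i-th cycle.

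Deleting any vertex of Q lowers its chromatic number, so every endomorphism of Q is an automorphism. Automorphisms preserve each cycle, since the cycles have different orders and span the components of the complement.

Every vertex of Q lies in a clique of order 2n. A vertex of G lies only in cliques of G⁺ of order at most w+n < 2n. Hence any homomorphism F⁺ → G⁺ restricts to an automorphism of Q.

For v ∈ V(F), the set N(v) ∩ Q has no common neighbour in Q, so v is mapped into G. Finally, carrying mark i is equivalent to having three neighbours in the i-th cycle. Thus marks are preserved. ∎

**Proof of (a) ⇒ (b).** Let w bound the clique number of 𝒞. There are finitely many s-gadgets, so fix one, Γ. Suppose it defines an irreflexive relation R on a marked G ∈ 𝒞.

If the terminals are adjacent, every pair in R is an edge of G. Then a dual of {K_{w+1}} bounds the chromatic number of R.

Otherwise, identify the terminals, uniting their marks, to obtain F. Since R is irreflexive, F ↛ G, and so F⁺ ↛ G⁺. Hence there is φ: G⁺ → D, where D is a fixed dual of {F⁺} for 𝒞^{+|V(Q)|}.

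If (u,v) ∈ R and φ(u) = φ(v), then a composite Γ⁺ → G⁺ → D identifies the terminals. This gives F⁺ → D, which is impossible. Thus φ properly colours R. ∎

**Proof of (b) ⇒ (a).** Fix m and t ≥ 2, and put s = t². Let G = G′ − X ∈ 𝒞, where |X| ≤ m. Let 𝒫₀ partition V(G) by neighbourhoods in X.

Given 𝒫ᵢ, use its parts as marks. Consider each relation R defined by a gadget on at most s vertices with these marks. Give one special colour to all u with (u,u) ∈ R. The restriction of R to the other vertices is irreflexive and definable with one more mark. By (b), we can colour it properly with boundedly many further colours.

Let 𝒫_{i+1} be the common refinement of 𝒫ᵢ and all these colourings. It has boundedly many parts and satisfies the following.

> (∗) Let h: Γ → G, where |V(Γ)| ≤ s, and suppose h(x), h(y) lie in one part of 𝒫_{i+1}. Then there is h′: Γ → G with h′(x) = h′(y) such that, for every v, the vertices h′(v) and h(v) lie in the same part of 𝒫ᵢ.

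To see this, mark each vertex of Γ with the 𝒫ᵢ-part of its image, and let R be the resulting relation. The pair (h(x),h(y)) belongs to R and is monochromatic. Hence (h(x),h(x)) ∈ R.

Let H be obtained from G′ by identifying each part of 𝒫_s to a vertex. It has bounded order. It has no loops, by (∗) applied to an edge.

Suppose φ: F → H and |V(F)| ≤ t. Let F₀ be induced by the vertices not mapped into X. The disjoint union of all vertices and all edges of F₀ has at most s vertices. It maps to G so that every copy of v lands in the part φ(v).

Use (∗) to identify copies of the same vertex, one pair at a time. After i steps, every copy of v lands in the part of 𝒫_{s−i} containing φ(v). Fewer than s steps produce a homomorphism F₀ → G that respects 𝒫₀. Together with φ on the remaining vertices, it gives F → G′.

Thus, if the members of 𝓕 have at most t vertices, every 𝓕-free G′ ∈ 𝒞^{+m} maps to an 𝓕-free graph of bounded order. The disjoint union of these finitely many graphs is a dual. ∎

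**Proof of the lower bound in Theorem 3.** We use seven marks: "root", and the elements of ℤ₃ × {0,1}.

For z ∈ {0,1}^{n+1}, a *z-leg* is a path v₀,…,v_{n+1}, where v₀ is marked "root" and vᵢ is marked (i mod 3, zᵢ) for i ≥ 1. For σ: {0,1}ⁿ → {0,1}, form a tree T_σ by identifying the roots of the (u,σ(u))-legs, for all u ∈ {0,1}ⁿ. Let T be the disjoint union of all the T_σ.

Let F_u consist of a (u,0)-leg and a (u,1)-leg with a common root. The residues force a homomorphism into T to send each leg onto a leg with the same word. Hence F_u ↛ T.

By Lemma 5 with s = 7 and w = 2, the graph T⁺ maps to every dual of {F_u⁺ : u ∈ {0,1}ⁿ} for the class of forests with |V(Q)| added vertices. This class has bounded treewidth.

If σ(u) ≠ σ′(u) and the roots of T_σ and T_{σ′} had the same image, then F_u⁺ would map to the dual. So the dual has at least $2^{2^n}$ vertices, while each F_u⁺ has 2n + O(1) vertices. ∎

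## 4. A sparsity condition

Call a function s-definable if its graph is s-definable. Both (b) and (f) will be used only through the following condition.

**(S)** For every s there is d such that, for every G ∈ 𝒞, every D ⊆ V(G) and all s-definable functions f,g: D → V(G),

|{(f(v),g(v)) : v ∈ D}| ≤ d(|f(D)| + |g(D)|).

**Lemma 6.** Each of (b) and (T) implies (S).

**Proof.** Assume (b). View the pairs (f(v),g(v)) as the edges of a bipartite graph on disjoint copies of f(D) and g(D).

If (S) fails for s, then by (Q2) these bipartite graphs contain 1-subdivisions of connected graphs K of arbitrarily large chromatic number. All branch vertices lie on one side, say f(D).

Orient K. For an arc (u,u′) subdivided by z, choose v,v′ ∈ D with

f(v) = u, f(v′) = u′, g(v) = g(v′) = z.

Mark v red and v′ blue. Each subdividing vertex z is then the g-image of exactly one red and one blue vertex. Therefore

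{(f(v), f(v′)) : v red, v′ blue, g(v) = g(v′)}

is exactly the arc set of K. It is 4s-definable, by gluing four gadgets. This contradicts (b).

Now assume (T), and fix the two gadgets. Put W = f(D) ∪ g(D). For each unordered pair of distinct vertices of the form {f(v),g(v)} with v ∈ D∖W, choose one such v. Let D′ be the chosen set. The number of ordered pairs in (S) is at most 2|D′| + 2|W|.

The graph on W ∪ D′ with edges vf(v), vg(v), for v ∈ D′, is the 1-subdivision of a simple graph on W with |D′| edges. These subdivisions form a K_{2,2}-free transduction of 𝒞. By (T) and (Q1), |D′| = O(|W|). ∎

## 5. Biclique covers of bounded load

Call the two sides of a bipartite graph *rows* and *columns*. A *semi-ladder* of length n consists of rows a₁,…,aₙ and columns b₁,…,bₙ such that

aᵢ ≁ bᵢ, and aᵢ ∼ bⱼ whenever j < i.

The *index* of the graph is the maximum length of a semi-ladder. Reversing the sequences shows that it is symmetric in the two sides.

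For possibly overlapping sets A,B ⊆ V(G), let G[A,B] be the bipartite graph of adjacency between disjoint copies of A and B.

**Lemma 7.** If 𝒞 is semi-ladder-free and has bounded clique number, then the graphs G[A,B], for G ∈ 𝒞, have bounded index.

**Proof.** Semi-ladders on 2n distinct vertices have bounded length, by Ramsey's theorem applied to the adjacencies aᵢbⱼ with j > i; see also [6].

In any semi-ladder the aᵢ are distinct, as are the bᵢ. The vertices with aᵢ = bᵢ form a clique. Each other pair {aᵢ,bᵢ} meets at most two other pairs, so at least a third of these pairs can be chosen pairwise disjoint. ∎

A bipartite graph is *c-twinned* if every induced subgraph on at least three vertices has two vertices on one side whose neighbourhoods in that subgraph differ in at most c vertices.

The next lemma follows the strategy of [10], which combines near-twins with recursion on dominated pieces. We give a direct proof because monadic stability, assumed there, is not available to us at this point.

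**Lemma 8.** For c ≥ 1 and h ≥ 0 there is k(c,h) such that every c-twinned bipartite graph of index at most h has a biclique cover of load at most k(c,h).

**Proof.** We use induction on h. A graph of index 0 is complete bipartite, so assume h ≥ 1.

Two bicliques cover all edges at vertices adjacent to the entire opposite side. Delete those vertices. In the remaining graph H, every vertex has a non-neighbour on the opposite side.

**An ordering.** Repeatedly take two near-twins, delete one, and call the other its *parent*. Stop when at most two vertices remain. Put these first, followed by the other vertices in reverse order of deletion. A vertex v and its parent then differ in adjacency to at most c vertices preceding v.

For x other than the first vertex, let v[x] be the first term that is ≤ x in the sequence v, parent(v), parent(parent(v)),…. Put e = 2ch.

> (1) The vertices v and v[x] differ in adjacency to at most e vertices ≤ x.

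Indeed, write the sequence as v = v₀,…,vₙ = v[x], and consider the sets

N(v₀) ∩ … ∩ N(vᵢ) ∩ {u : u ≤ x}.

Each step removes at most c elements. At most h steps remove anything, since choosing a removed element at each such step gives a semi-ladder. So at most ch vertices ≤ x lie in N(v)∖N(v[x]). The same argument for the reversed sequence proves (1).

**Selected neighbours.** Put M = e+1. Construct Φ(v) ⊆ N(v) in M rounds. In each round, scan the previously unselected neighbours of v in increasing order. Select u if some vertex on the side of v is non-adjacent to u but adjacent to all vertices selected so far in this round.

The selections in one round give a semi-ladder, so |Φ(v)| ≤ Mh. The first vertex scanned in a round is always selected. Thus Φ(v) contains the first M neighbours of v, or all of them if there are fewer. Moreover, taking one vertex from each round gives the following.

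> (2) Suppose u ∈ N(v)∖Φ(v), and w is on the side of v with w ≁ u. Then w is non-adjacent to at least M members of Φ(v) preceding u.

Define

P(v) = {v} ∪ {v[x] : x ∈ Φ(v), x not the first vertex},

L(v) = P(v) ∪ Φ(v) ∪ Φ(Φ(P(v))),

where Φ is applied to a set by taking unions. The size of L(v) is bounded by some ℓ = ℓ(c,h).

*Claim. For every edge ab, some z ∈ L(a) ∩ L(b) is adjacent to a or to b.*

Take the least element of the nonempty set (P(b) ∩ N(a)) ∪ (P(a) ∩ N(b)). By symmetry, assume it is b′ ∈ P(b) ∩ N(a). If b′ ∈ Φ(a), take z = b′.

Otherwise, at least M ≥ 2 members of Φ(a) precede b′. Let x be the last of them, and put a′ = a[x] ∈ P(a). By (1) and (2), a′ ∼ b′.

Since a′ ≤ x < b′, minimality gives a′ ≁ b. Thus b′ ≠ b, and so b′ = b[y] for some y ≥ b′. If a′ ∉ Φ(b′), then (2) gives M neighbours of b′ that precede a′ and are non-adjacent to b. This contradicts (1). Hence a′ ∈ Φ(b′).

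Finally, a has at least e+1 neighbours ≤ x. By (1), a and a′ have a common neighbour ≤ x, and their first common neighbour z is among the first M neighbours of each. Thus

z ∈ Φ(a) ∩ Φ(a′) ⊆ L(a) ∩ L(b).

This proves the claim.

**The recursion.** For each z, let H_z be induced by the vertices v such that z ∈ L(v) and v is either on the side of z or adjacent to z. By the claim, these graphs cover E(H). Each vertex lies in at most ℓ of them.

Each H_z has index at most h−1. Indeed, suppose by symmetry that z is a column, and choose a row w of H with w ≁ z. Then (w,z) can be prepended to any semi-ladder of H_z.

We may therefore take k(c,h) = 2 + ℓ·k(c,h−1). ∎

A *trace* of a bipartite graph is the neighbourhood of a row. A column x is *c-light* if there are at most c traces T such that x ∉ T and T ∪ {x} is also a trace. Pairs of traces differing in one element are a standard tool for neighbourhood complexity; compare [13, 14].

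**Lemma 9.** Suppose 𝒞 satisfies (S). For every h there are c_h,k_h ≥ 1 such that every H = G[A,B] of index at most h, with G ∈ 𝒞, has the following properties.

- **(i)** If B ≠ ∅, then H has a c_h-light column.
- **(ii)** H has a biclique cover of load at most k_h.

**Proof.** Both statements are immediate for h = 0. Let h ≥ 1.

**Step 1: (i) for h implies (ii) for h.** Put c = c_h. Repeatedly deleting light columns shows that any r columns support at most cr+1 traces. We show that H is 16ch-twinned, so that Lemma 8 applies. This is Haussler's packing argument [13], in the form due to Chazelle.

Consider an induced subgraph on at least three vertices. By symmetry, assume it has m rows and n ≤ m columns. If n < 2c, any two rows suffice.

Otherwise, put r = ⌊n/(2c)⌋ ≥ n/(4c). Suppose that any two rows differ in at least δ columns. Choose a uniformly random r-set Y of columns, and let w(T) count the rows with trace T on Y. Put

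$$W=\sum_{x\in Y}\ \sum_{T\subseteq Y\setminus\{x\}}\min\bigl(w(T),\,w(T\cup\{x\})\bigr).$$

A trace has at most h elements whose individual removal gives another trace, because these elements and traces form a semi-ladder. Hence W ≤ hm.

Expose Y in random order. Its first r−1 elements divide the rows into at most cr ≤ m/2 classes. Suppose the last element splits a class of size w into sizes w₁,w₂. Then

$$\mathbb E\min(w_1,w_2)\ge \frac{\mathbb E(w_1w_2)}{w}\ge\frac{(w-1)\delta}{2n}.$$

Summing over the classes and using symmetry gives 𝔼W ≥ rmδ/(4n) ≥ mδ/(16c). Thus δ ≤ 16ch.

**Step 2: (i) and (ii) for h−1 imply (i) for h.** Put c = c_{h−1} and k = k_{h−1}. Suppose B ≠ ∅ and no column is K-light, where K ≥ 2 is an integer. We will bound K.

Let Π be the set of pairs (T,x) such that x ∉ T, both T and T ∪ {x} are traces, and T ∪ {x} ≠ B. Then |Π| ≥ K|B|. Let 𝒯 be the set of first coordinates. Let H′ consist of all columns and one row for each T ∈ 𝒯.

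The index of H′ is at most h−1. To see this, take a semi-ladder whose last row has trace T, and choose (T,x) ∈ Π. Replace its last column by x. Then append a row with trace T ∪ {x} and a column outside that trace. The result is a longer semi-ladder in H.

*Assigning a column to each trace.* Repeatedly delete a c-light column from what remains of H′, and order B in reverse order of deletion. Order 𝒯 lexicographically, so that T < T′ when their first difference belongs to T′.

For each T other than the least, let T⁻ be its predecessor, and let y(T) be their first difference. Thus y(T) ∈ T∖T⁻, and all earlier elements of T belong to T⁻.

The map y is at most c-to-one. Indeed, traces with the same value z have distinct restrictions to the columns preceding z. For each such restriction R, both R and R ∪ {z} are traces of H′ on the columns up to z. In that subgraph z is c-light.

Discard from Π the at most |B| pairs whose first coordinate is the least trace.

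*Isolating x and y(T).* Take a cover of H′ of load at most k. Write 𝒵(T) and 𝒵(x) for the sets of bicliques containing the row T and the column x. These sets intersect exactly when x ∈ T.

We construct independent random sets X,Y ⊆ B such that each (T,x) ∈ Π satisfies

(T ∪ {x}) ∩ X = {x} and (T ∪ {x}) ∩ Y = {y(T)}  (3)

with probability at least ε = 4^{−k−1}27^{−k}.

For X, select each biclique independently with probability 1/2, and keep the columns lying in no selected biclique. With probability at least 4^{−k}, all of 𝒵(T) and none of 𝒵(x) are selected. This gives the first equality.

For Y, give each biclique one of three states, *dead*, *strict* or *free*, independently and uniformly. A column is *alive* if it lies in no dead biclique. Let Y₀ consist of the alive columns that are the first alive column in every strict biclique containing them. Obtain Y by keeping each element of Y₀ independently with probability 1/2.

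Write y = y(T). With probability at least 27^{−k}, all of the following hold:

- the members of 𝒵(T) ∩ 𝒵(y) are strict;
- the members of 𝒵(y)∖𝒵(T) are free;
- the members of (𝒵(T) ∪ 𝒵(T⁻))∖𝒵(y) are dead.

Since y ∉ T⁻, all of 𝒵(T⁻) is then dead. Hence y is the first alive column of T, and y ∈ Y₀. Every other alive column of T shares a strict biclique with y. Therefore T ∩ Y₀ = {y}. With further probability at least 1/4, we have y ∈ Y and x ∉ Y. This proves the bound for (3).

*Applying (S).* Fix X,Y such that (3) holds for at least ε(K−1)|B| pairs. For each such pair choose a row with trace T ∪ {x}, and let D ⊆ V(G) be the chosen set.

For v ∈ D, let f(v) and g(v) be its unique neighbours in X and Y. These functions are 2-definable, and their images lie in B. They give at least ε(K−1)|B|/c distinct pairs. Condition (S) yields ε(K−1)/c ≤ 2d, which bounds K. ∎

## 6. Minimal covers have bounded expansion

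An arbitrary cover of bounded load can contain structure unrelated to the graph. We show that in a minimal cover, a constant fraction of the paths of any shallow subdivision can be followed by a gadget in the graph itself.

**Lemma 10.** Suppose 𝒞 satisfies (S) and its members have biclique covers of load at most k. Then 𝒞 satisfies (c).

**Proof.** Among the covers of G of load at most k, choose one minimising the sum of the numbers of edges of its bicliques. An edge is *private* to Z if Z is the only biclique covering it.

The private edges of Z form a connected spanning subgraph of Z. Otherwise, replace Z by its restrictions to the nontrivial components of that subgraph. This preserves the covering property and the load bound, and decreases the sum.

**Sampling private edges.** For each biclique with sides S,S′, consider both orientations (S,S′) and (S′,S). Give every oriented biclique one of the states *on*, *left* or *right*, independently and uniformly.

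Put u in U if, among the oriented bicliques having u in their first side, exactly one is on and all others are left. Let α(u) be the biclique underlying the one that is on.

Put w in W if, among the oriented bicliques having w in their second side, exactly one is on and all others are right. Define β(w) correspondingly.

The sample (U,W,α,β) has two properties.

> (4) If u ∈ U and w ∈ W are adjacent, then α(u) = β(w), and uw is private to this biclique.
>
> (5) If uw is a private edge, then u ∈ U and w ∈ W with probability at least 9^{−k}.

For (4), any oriented biclique covering (u,w) can be neither left nor right. It is therefore on, and so is unique. For (5), privacy ensures that the at most 2k required states are consistent.

It follows that the private subgraph of each Z has diameter at most Δ = 3·9^k. Indeed, let uᵢwᵢ be an induced matching in that subgraph, with all uᵢ on one side. For i ≠ j, the edge uᵢwⱼ is not private. By (4), the events "uᵢ ∈ U and wᵢ ∈ W" are pairwise disjoint. By (5), the matching has at most 9^k edges. Now take every third edge of a shortest path.

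**Following a subdivision.** Fix r. Suppose the incidence graph contains a (≤ r)-subdivision of a graph J of minimum degree greater than k. By (Q1), it suffices to bound |E(J)|/|V(J)| in terms of r and 𝒞.

Vertices of G have degree at most k in the incidence graph, so all branch vertices are bicliques. Each e ∈ E(J) therefore corresponds to a path

Z₀ᵉ, v₁ᵉ, Z₁ᵉ, …, v_lᵉ, Z_lᵉ, with 1 ≤ l ≤ r.

These paths are internally disjoint.

Choose a vertex ρ(Z) in each biclique. The map ρ is at most k-to-one. For each e, choose a walk in G through

ρ(Z₀ᵉ), v₁ᵉ, …, v_lᵉ, ρ(Z_lᵉ).

Its successive segments use private edges of Z₀ᵉ,…,Z_lᵉ respectively, and each has length between 1 and Δ. If the ends of a segment coincide, traverse a private edge and return.

Keep a fraction of E(J), depending only on k and r, on which l and all segment lengths agree. The retained walks have a common length L ≤ (r+1)Δ, and vⱼᵉ occurs at a common position pⱼ. Call p₁,…,p_l the *switch positions*.

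Take L independent samples (Uᵢ,Wᵢ,αᵢ,βᵢ). Call a retained walk u₀,…,u_L *successful* if u_{i−1} ∈ Uᵢ and uᵢ ∈ Wᵢ for every i. By (5), this has probability at least 9^{−kL}. Fix the samples so that the set E′ of edges with successful walks satisfies |E′| ≥ η|E(J)|, where η = η(k,r) > 0.

Define the following marks:

- C₀ = {u ∈ U₁ : u = ρ(α₁(u))};
- C_L = {u ∈ W_L : u = ρ(β_L(u))};
- C_{pⱼ} = {vⱼᵉ : e ∈ E′} for each switch position pⱼ;
- Cᵢ = {u ∈ Wᵢ ∩ U_{i+1} : βᵢ(u) = α_{i+1}(u)} for all other i.

Every successful walk has uᵢ ∈ Cᵢ for all i. Conversely, consider any walk with this property. By (4), all its edges are private, and its biclique can change only at switch positions. If it passes through vⱼᵉ at position pⱼ, it enters in Z_{j−1}ᵉ and leaves in Zⱼᵉ.

Suppose u_{p₁} = v₁ᵉ. Then the first segment lies in Z₀ᵉ, so u₀ = ρ(Z₀ᵉ). The second segment lies in Z₁ᵉ. If l ≥ 2, this biclique is internal to the path of e and lies on no other path, which forces u_{p₂} = v₂ᵉ. Continuing in this way gives u_L = ρ(Z_lᵉ).

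A marked path of length L therefore defines each of the functions

f(v₁ᵉ) = ρ(Z₀ᵉ) and g(v₁ᵉ) = ρ(Z_lᵉ), for e ∈ E′.

They are (L+1)-definable, and each has at most |V(J)| values. Together they give at least |E′|/k² distinct pairs. By (S),

η|E(J)|/k² ≤ 2d|V(J)|,

where d depends only on r, k and 𝒞. ∎

## 7. Conclusion of the proofs, and sharpness

**Proof of Theorem 2.** Section 3 proves (a) ⇔ (b). Section 2 proves (c) ⇒ (a).

For (c) ⇒ (d), subdivide each edge of the incidence graph once, and mark the new vertex according to the side of the biclique. This preserves bounded expansion, and a fixed formula recovers G. The implications (d) ⇒ (e) ⇒ (f) are (Q3).

Finally, let 𝒞 be semi-ladder-free, and assume (b) or (f). Lemma 6 gives (S). By Lemmas 7 and 9, the graphs G[V(G),V(G)] have covers of bounded load. Identifying the two copies of each vertex gives a cover of G with at most twice the load. The sides of each biclique remain disjoint because G has no loops. Lemma 10 now gives (c). ∎

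**Proof of Theorem 1.** Given 𝓕, choose F ∈ 𝓕. The 𝓕-free members of 𝒞 have clique number less than |V(F)|. They form a semi-ladder-free class satisfying (T). Apply (f) ⇒ (a) to this subclass. ∎

**Theorem 1 is a strict extension.** The complete joins of two copies of C_{2n+1} have bounded clique-width. They are semi-ladder-free, since the cycles are complete to each other and each has maximum degree two. They are vertex-critical, hence cores, and they contain K_{2n+1,2n+1}. So they cannot be replaced by homomorphically equivalent graphs forming a class of bounded expansion.

**Both exclusions are necessary.** Take vertices vᵢ,aᵢ,bᵢ for i ∈ [n], with edges vᵢaᵢ and vᵢbᵢ. Add the edges aᵢbⱼ either for all i < j, or for all i ≠ j. Both resulting classes are triangle-free and have bounded clique-width.

The first class has no large co-matching. The vᵢ have degree two, and after their removal the neighbourhoods on each side are nested. The second has no large half-graph, since two vertices with the same letter differ in at most four neighbours.

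In both classes, any two of the vᵢ are joined by a path of length three. A homomorphism to a triangle-free graph is therefore injective on the vᵢ. So {K₃} has no dual for either class.

**The added vertices in (a) are necessary.** The 1-subdivisions of all graphs form a weakly sparse class of unbounded expansion. They are bipartite, so this class has all restricted dualities.

## References

1. J. Nešetřil, P. Ossona de Mendez. *Grad and classes with bounded expansion III. Restricted graph homomorphism dualities.* arXiv:math/0508325.
2. J. Nešetřil, P. Ossona de Mendez. *On first-order definable colorings.* arXiv:1403.1995.
3. J. Nešetřil, P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms.* Springer, 2012.
4. F. Madelaine. *Universal structures and the logic of forbidden patterns.* arXiv:0904.2521.
5. Z. Dvořák. *Asymptotical structure of combinatorial objects.* PhD thesis, Charles University, 2007.
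6. G. Fabiański, Mi. Pilipczuk, S. Siebertz, S. Toruńczyk. *Progressive algorithms for domination and independence.* STACS 2019.
7. J. Gajarský, Mi. Pilipczuk, S. Toruńczyk. *Stable graphs of bounded twin-width.* LICS 2022.
8. S. Toruńczyk. *Flip-width: Cops and Robber on dense graphs.* arXiv:2302.00352.
9. J. Dreier, S. Toruńczyk. *Merge-width and first-order model checking.* arXiv:2502.18065.
10. J. Dreier, J. Gajarský, Mi. Pilipczuk. *Efficient reversal of transductions of sparse graph classes.* arXiv:2601.14906.
11. N. Mählmann, S. Siebertz. *Existential positive transductions of sparse graphs.* arXiv:2601.15890.
12. Mi. Pilipczuk, S. Siebertz. *Polynomial bounds for centered colorings on proper minor-closed graph classes.* J. Combin. Theory Ser. B 151 (2021).
13. D. Haussler. *Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension.* J. Combin. Theory Ser. A 69 (1995).
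14. M. Bonamy, C. Geniet. *χ-boundedness and neighbourhood complexity of bounded merge-width graphs.* Preprint, 2025.
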